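\documentclass[a4paper,oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eone}{\mathbf{e}_1}

\title[Cable equation for myelinated axons]{A short derivation of the cable equation for a myelinated axon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jerez-Hanckes, Pettersson and Rybalko, which reduces a three-dimensional model of an axon with weakly conducting myelin to a nonlinear cable equation with an additional leakage term. We write down an approximate potential and an exactly divergence-free current, and check that they almost satisfy Ohm's law. Convergence then follows from Gr\"onwall's inequality. No compactness argument and no spectral cell problem is needed.
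\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nerve cells transmit information by electrical pulses that travel along their axons. Many axons are wrapped in myelin, a poor conductor, which is interrupted at regular intervals by the nodes of Ranvier. The ion channels that sustain a pulse are concentrated at the nodes, and their dynamics is described by the model of Hodgkin and Huxley \cite{HH}. Since a fiber carries a large number of nodes, one would like to replace it by a homogeneous one-dimensional cable, and to compute the coefficients of this cable from the microstructure.

Formal derivations of cable equations can be found in \cite{Ba}, for a myelinated fiber, and in \cite{Mori}, starting from three-dimensional electrodiffusion. A rigorous derivation from a three-dimensional model of a myelinated axon was given by Jerez-Hanckes, Pettersson and Rybalko \cite{JPR}. In their model the period and the thickness of the fiber are of order $\ve$, and the conductivity of the myelin is $\ve^4$. The current that leaks through the edges of the sheaths survives in the limit and produces a term $\overline\Lambda v$ in the cable equation. For perfectly insulating myelin this term is absent \cite{JMPR21}. Bundles of axons are treated in \cite{JMPR23,PRR}.

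To our knowledge, the only proof of the result with conducting myelin is the one in \cite{JPR}. It combines uniform a priori estimates, two-scale compactness and an Arzel\`a--Ascoli argument for the interpolated nodal values. Its main part is the asymptotic analysis of the first eigenpair of a high-contrast cell problem, which involves a transcendental equation for the corner exponents, Moser iteration and Hardy's inequality.

The present work gives a proof that uses none of these tools. Instead of studying an exact cell solution, we approximate the potential and the current separately. The current is given by a stream function, so it is conserved exactly, and its flux through the nodes is found by differentiating a function of one variable. The only thing to estimate is the defect in Ohm's law. Near the edge of a sheath this is a pointwise computation, in which three algebraic relations determine $\overline\Lambda$. The computation also covers curved sheaths, whereas the one in \cite{JPR} is carried out for sheaths that are straight near their edges.

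Several ingredients are borrowed. The form of the approximate potential, and its power-like profile at the edges, come from \cite{JPR}. The square-root law for the conductance of a high-contrast corner goes back to Keller \cite{Ke}; see also \cite{Ko,BG} for checkerboard structures, where the duality between potentials and stream functions plays a central role. Measuring an error by the defect in the constitutive law is the method of Prager and Synge \cite{PS}. We pass from the stationary to the evolution problem by means of an elliptic projection, as in Wheeler \cite{Wh}.

In Section \ref{sec:setup} we describe the model and state the result, Theorem \ref{th:main}. Section \ref{sec:apriori} establishes the solvability of the microscopic and the limit problem. The cell functions are constructed in Section \ref{sec:aux}, and the theorem is proved in Section \ref{sec:limit}.

\section{Problem setup}\label{sec:setup}

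The periodicity cell is $Y=(\rr/\mathbf Z)\times D_{R_0}$, where $D_{R_0}\subset\rr^2$ is the disk of radius $R_0$. Functions on $Y$ are identified with functions that are $1$-periodic in $y_1$. The structure is rotationally symmetric, and we describe it in the variables $(y_1,r)$, where $r$ is the distance to the axis.

The intracellular part is $Y_i=\{r<r_0\}$, with $0<r_0<R_0$. The Ranvier node is
\[
\Gamma=\{a<y_1<b,\ r=r_0\},\qquad 0<b-a<1,\qquad |\Gamma|=2\pi r_0(b-a),
\]
and its edges are $A=(a,r_0)$ and $B=(b,r_0)$. The myelin sheath $Y_m$ is bounded by the segment from $B$ to $A+(1,0)$ and by a simple arc with the same endpoints, which otherwise lies in $\{r_0<r<R_0\}$. The arc is of class $C^2$ near its endpoints and forms with the segment the angles $\varphi_A,\varphi_B\in(0,\pi)$, measured inside the myelin. Different sheaths have disjoint closures. The extracellular part is $Y_e=\{r>r_0\}\setminus\overline{Y_m}$. Both $Y_m$ and $Y_e$ are Lipschitz domains.

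Let $L/\ve$ be an integer and $\Omega_\ve=(0,L)\times\ve D_{R_0}$. We denote by $\Omega_{l,\ve}$, $l=i,e,m$, and by $\Gamma_\ve$ the sets of points $x\in\Omega_\ve$ for which $x/\ve$ belongs to $Y_l$ and to $\Gamma$, respectively. The conductivity at $x$ is $\sigma_\delta(x/\ve)$, where
\[
\delta=\ve^2,\qquad
\sigma_\delta=\sigma_i\ \text{ in }Y_i,\qquad
\sigma_\delta=\sigma_e\ \text{ in }Y_e,\qquad
\sigma_\delta=\delta^2=\ve^4\ \text{ in }Y_m,
\]
and $\sigma_i,\sigma_e$ are positive constants. We write $[u]=u^i-u^e$ for the jump of $u$ across the nodes. For $t\in(0,T)$, the potential $u_\ve$ and the vector of gating variables $g_\ve$ satisfy
\begin{equation}\label{eq:micro}
\begin{aligned}
&\mathrm{div}\big(\sigma_\delta(x/\ve)\nabla u_\ve\big)=0&&\text{in }\Omega_\ve\setminus\overline{\Gamma_\ve},\\
&\ve\big(c_m\partial_t[u_\ve]+I_{ion}([u_\ve],g_\ve)\big)=-\sigma_i\partial_ru_\ve^i=-\sigma_e\partial_ru_\ve^e&&\text{on }\Gamma_\ve,\\
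&\partial_tg_\ve=\HH([u_\ve],g_\ve)&&\text{on }\Gamma_\ve,\\
&[u_\ve]|_{t=0}=0,\quad g_\ve|_{t=0}=G_0(x_1)&&\text{on }\Gamma_\ve,
\end{aligned}
\end{equation}
with $\partial_ru_\ve=0$ on the lateral boundary and $u_\ve=0$ for $x_1=0$ and $x_1=L$. Here $c_m>0$, and the hypotheses are those of \cite{JPR}:
\begin{itemize}
\item[(H1)] $I_{ion}(v,g)=\sum_{j=1}^mH_j(g_j)(v-v_{r,j})$, where the $v_{r,j}$ are constants and the $H_j$ are positive, bounded and Lipschitz continuous.
\item[(H2)] $\HH(v,g)=F(v)-\alpha g$, where $F$ is Lipschitz continuous and $\alpha$ is constant.
\item[(H3)] $G_0\in C(0,L)^m$, and its components take values in $[0,1]$.
\end{itemize}
If the $H_j$ are given on $[0,1]$ only, we extend them to $\rr$ by constants. From (H1) we only need the bounds
\begin{equation}\label{eq:Lip}
\begin{aligned}
|I_{ion}(v,g)|&\le C(1+|v|),\\
|I_{ion}(v,g)-I_{ion}(\tilde v,\tilde g)|&\le C|v-\tilde v|+C(1+|\tilde v|)\,|g-\tilde g|.
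\end{aligned}
\end{equation}

Let $V_\ve$ be the space of functions in $H^1(\Omega_\ve\setminus\overline{\Gamma_\ve})$ that vanish for $x_1=0$ and $x_1=L$. Set
\[
\cA_\ve(u,\phi)=\frac1{\ve^2}\int_{\Omega_\ve\setminus\Gamma_\ve}\sigma_\delta\Big(\frac x\ve\Big)\nabla u\cdot\nabla\phi\,dx,
\qquad
(v,\tilde v)_\ve=\frac1\ve\int_{\Gamma_\ve}v\,\tilde v\,ds,
\]
and $\|v\|_\ve^2=(v,v)_\ve$. A weak solution of \eqref{eq:micro} is a pair $(u_\ve,g_\ve)$ with $u_\ve\in L^\infty(0,T;V_\ve)$, such that $v_\ve=[u_\ve]$ and the components of $g_\ve$ belong to $H^1(0,T;L^2(\Gamma_\ve))$, the last two lines of \eqref{eq:micro} hold, and for almost all $t$
\begin{equation}\label{eq:weak}
\big(c_m\partial_tv_\ve+I_{ion}(v_\ve,g_\ve),[\phi]\big)_\ve+\cA_\ve(u_\ve,\phi)=0,\qquad\phi\in V_\ve .
\end{equation}

To define the effective coefficients, let $N\in H^1(Y_e)$ solve the cell problem
\begin{equation}\label{eq:cell}
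\int_{Y_e}(\eone+\nabla N)\cdot\nabla\phi\,dy=0,\qquad\phi\in H^1(Y_e).
\end{equation}
In other words, $N$ is periodic and harmonic, $\nabla N\cdot\nu=-\nu_1$ on the surface of the myelin, and $\nabla N\cdot\nu=0$ on the rest of $\partial Y_e$. By the Lax--Milgram lemma $N$ exists and is unique up to a constant. Put
\[
\gamma_i=\sigma_i|Y_i|,\qquad
\gamma_e=\sigma_e\int_{Y_e}(1+\partial_{y_1}N)\,dy,\qquad
\gamma=\big(\gamma_i^{-1}+\gamma_e^{-1}\big)^{-1}.
\]
Taking $\phi=N$ in \eqref{eq:cell} gives $\gamma_e=\sigma_e\int_{Y_e}|\eone+\nabla N|^2dy$. This is positive, because $N$ is periodic along the lines parallel to the axis near $r=R_0$. Finally, for $P=A,B$ let
\begin{equation}\label{eq:kappa}
\kappa_P=\Big(\frac{\varphi_P}{\sigma_e(\pi-\varphi_P)}+\frac{\varphi_P}{\sigma_i\pi}\Big)^{-1/2}.
\end{equation}

\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H3)}, and let
\begin{equation}\label{eq:coef}
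a^\eff=\frac{\gamma}{|\Gamma|},\qquad\overline\Lambda=\frac{\kappa_A+\kappa_B}{b-a}.
\end{equation}
Problem \eqref{eq:micro} has a unique weak solution $(u_\ve,g_\ve)$, and the problem
\begin{equation}\label{eq:hom}
\begin{aligned}
&c_m\partial_tv_0+I_{ion}(v_0,g_0)+\overline\Lambda v_0=a^\eff\partial^2_{x_1x_1}v_0&&\text{in }(0,T)\times(0,L),\\
&\partial_tg_0=\HH(v_0,g_0)&&\text{in }(0,T)\times(0,L),\\
&v_0(t,0)=v_0(t,L)=0,\quad v_0|_{t=0}=0,\quad g_0|_{t=0}=G_0
\end{aligned}
\end{equation}
has a unique weak solution $(v_0,g_0)$. Moreover,
\[
\lim_{\ve\to0}\ \max_{0\le t\le T}\ \frac1\ve\int_{\Gamma_\ve}\Big(\big|[u_\ve]-v_0\big|^2+|g_\ve-g_0|^2\Big)\,ds=0 .
\]
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{JPR}, with one correction of normalization. In the arXiv version of that paper, $a^\eff$ is printed with an additional factor $1/|Y|$. The factor appears in Section 5 there, where the limits of the volume integrals are divided by $|Y|$ and those of the surface integrals are not. The two formulas agree if $|Y|=1$. Otherwise the factor has to be dropped, since a nonzero $v_0$ cannot solve \eqref{eq:hom} for two values of $a^\eff$. The geometry above is the rotationally symmetric one used in Section 4 of \cite{JPR}, and $b-a$ is the length of the node, as in the computation of $\overline\Lambda$ there.
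\end{remark}

The main step of the proof is Lemma \ref{lm:corner}, where we construct a potential and a current near the edges of a node. Together with the stream function of the axial current (Lemma \ref{lm:S}), they yield the convergence of a linear stationary problem (Lemma \ref{lm:stationary}), from which the theorem follows by an energy estimate.

\section{Solvability and a priori estimates}\label{sec:apriori}

One standard argument applies to both \eqref{eq:micro} and \eqref{eq:hom}. Its constants may depend on $\ve$; no uniform bound for $u_\ve$ will be needed.

\begin{lemma}\label{lm:exist}
Let $H=L^2(\mathcal M)$, where $\mathcal M$ is a finite measure space, and let $G_0\in H^m$. Let $V$ be a Hilbert space with scalar product $\cA$, and let $J:V\to L^4(\mathcal M)$ be a bounded linear map whose range is dense in $H$. Then there is a unique pair $(u,g)$ with $u\in L^\infty(0,T;V)$, $v=Ju\in H^1(0,T;H)$ and $g\in H^1(0,T;H^m)$ such that $v(0)=0$, $g(0)=G_0$ and, for almost all $t$,
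\[
\big(c_m\partial_tv+I_{ion}(v,g),J\phi\big)_H+\cA(u,\phi)=0\quad(\phi\in V),\qquad\partial_tg=\HH(v,g).
\]
Moreover, $u\in C([0,T];V)$.
\end{lemma}

\begin{proof}
The equation for $\phi\in\ker J$ says that $u(t)\perp\ker J$. We may therefore replace $V$ by $(\ker J)^\perp$ and identify $u$ with $v$. Then $\cA$ is a closed, densely defined, symmetric form on $H$. For such a form and $f\in L^2(0,T;H)$, the linear problem
\[
c_m(\partial_tv,\phi)_H+\cA(v,\phi)=(f,\phi)_H\quad(\phi\in V),\qquad v(0)=0,
\]
has a unique solution $v\in H^1(0,T;H)\cap C([0,T];V)$, and
\[
|v|_t^2:=\sup_{\tau\le t}\|v(\tau)\|_V^2\le c_m^{-1}\int_0^t\|f\|_H^2\,d\tau
\]
(this follows from the spectral theorem, or from \cite[Th\'eor\`eme 3.6]{Br}).

Given $v\in L^\infty(0,T;V)$, the equation for the gating variables has the solution
\[
g=e^{-\alpha t}G_0+\int_0^te^{-\alpha(t-\tau)}F(v(\tau))\,d\tau .
\]
Let $\cT v$ solve the linear problem with $f=-I_{ion}(v,g)$. If $\tilde g$ corresponds to $\tilde v$, then $\|g(t)-\tilde g(t)\|_{L^4}\le C|v-\tilde v|_t$. Hence \eqref{eq:Lip} and H\"older's inequality give
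\[
|\cT v|_t^2\le C\int_0^t(1+|v|_\tau^2)\,d\tau,\qquad
|\cT v-\cT\tilde v|_t^2\le C(1+|\tilde v|_T^2)\int_0^t|v-\tilde v|_\tau^2\,d\tau .
\]
By the first estimate and induction, $|\cT^n0|_t^2\le e^{Ct}-1$. By the second, the iterates $\cT^n0$ converge in $C([0,T];V)$ to a fixed point of $\cT$, and the fixed point is unique.
\end{proof}

For problem \eqref{eq:micro} we take $V=V_\ve$, $\cA=\cA_\ve$, $J\phi=[\phi]$ and $\mathcal M=\Gamma_\ve$ with the measure $\ve^{-1}ds$. The assumptions follow from the Friedrichs inequality and the trace embedding of $H^1$ into $L^4$, applied in the two cylinders $\{r<\ve r_0\}$ and $\{r>\ve r_0\}$, and from the fact that every function in $C_c^\infty(\Gamma_\ve)$ is a jump.

For problem \eqref{eq:hom} we take $\mathcal M=(0,L)$, $V=H_0^1(0,L)$, $J=\mathrm{Id}$ and the form of the operator
\[
\cL=-a^\eff\partial^2_{x_1x_1}+\overline\Lambda .
\]
This proves the existence and uniqueness statements of Theorem \ref{th:main}. It also shows that $v_0\in C([0,T];H_0^1(0,L))$, and in particular that $v_0$ is bounded.

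\section{Auxiliary cell functions}\label{sec:aux}

The functions constructed in this section depend on $(y_1,r)$ only, and the constants $C$ do not depend on $\delta\in(0,1]$. With a function $f(y_1,r)$ we associate the vector fields
\[
\nabla^\perp f=\partial_rf\,\eone-\partial_{y_1}f\,\mathbf e_r,\qquad Rf=\frac1r\,\nabla^\perp f .
\]
Thus $Rf$ is the divergence-free field in $\rr^3$ with Stokes stream function $f$.

\subsection{Leakage at the edges of a node}
Let $s_A=-1$ and $s_B=1$. Near $P\in\{A,B\}$ we use the polar coordinates
\[
(y_1,r)=P+\rho\,(s_P\cos\omega,\sin\omega),\qquad|\omega|\le\pi,
\]
in which
\begin{equation}\label{eq:CR}
\nabla^\perp\omega=s_P\nabla\log\rho,\qquad\nabla^\perp\log\rho=-s_P\nabla\omega .
\end{equation}
For small $\rho$ the node is $\{\omega=\pm\pi\}$ and the myelin is $\{0<\omega<\hat\varphi_P(\rho)\}$. Since the arc is $C^2$, the function $\hat\varphi_P$ is $C^1$ up to $\rho=0$, and $\hat\varphi_P(0)=\varphi_P$. Fix $\rho_0$ so small that the two closed disks $\{\rho\le2\rho_0\}$ are disjoint, lie in $\{0<r<R_0\}$, and admit this description with $0<\hat\varphi_P<\pi$. Let $\cO_P=\{\rho<\rho_0\}$.

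We define two functions $\Theta$ and $h$ for $\rho<2\rho_0$ by
\[
\begin{array}{c|ccc}
&Y_i\ \ (-\pi<\omega<0)&Y_m\ \ (0<\omega<\hat\varphi_P)&Y_e\ \ (\hat\varphi_P<\omega<\pi)\\ \hline
\Theta&1&1-\omega/\hat\varphi_P&0\\
h&1+\omega/\pi&1&(\pi-\omega)/(\pi-\hat\varphi_P)
\end{array}
\]
Outside $\cO_A\cup\cO_B$ the two sides of the sheath are at a positive distance from each other, and so are $\Gamma$ and $Y_m$. Using a partition of unity, we can therefore extend $\Theta$ and $h$ from $\cO_A\cup\cO_B$ to $Y$, with values in $[0,1]$, so that
\[
\Theta=1\ \text{in }Y_i,\qquad\Theta=0\ \text{in }Y_e,\qquad h=1\ \text{in }Y_m,\qquad h=0\ \text{on }\Gamma,
\]
both functions are locally Lipschitz in $Y\setminus\overline\Gamma$, and their gradients are bounded outside $\cO_A\cup\cO_B$. In $\cO_P$ these gradients are $O(1/\rho)$, and they change by $O(1)$ if $\hat\varphi_P(\rho)$ is replaced by $\varphi_P$.

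Next, put $k_P=1/(\kappa_P\varphi_P)$ and $c_P=\kappa_P^2\varphi_P/(\sigma_e(\pi-\varphi_P))$. By \eqref{eq:kappa} we have $0<c_P<1$ and
\begin{equation}\label{eq:match}
\sigma_i(1-c_P)k_P=\frac{\kappa_P}\pi,\qquad
\sigma_ec_Pk_P=\frac{\kappa_P}{\pi-\varphi_P},\qquad
\frac1{\varphi_P}=\kappa_Pk_P .
\end{equation}
Choose a smooth periodic function $\ell(y_1,r)$ that vanishes near $r=0$ and $r=R_0$, is affine on the node, and satisfies $\ell(P)=-s_Pr_0\kappa_P$ for $P=A,B$. Then
\begin{equation}\label{eq:ell}
\partial_{y_1}\ell=-r_0\overline\Lambda\quad\text{on }\Gamma .
\end{equation}
The approximate potential $\theta_\delta$ and the stream function $\psi_\delta$ are given by
\[
w_\delta=\begin{cases}(\rho/\rho_0)^{k_P\delta}&\text{in }\cO_P,\\1&\text{elsewhere},\end{cases}
\qquad
\theta_\delta=\begin{cases}c_P+w_\delta(\Theta-c_P)&\text{in }\cO_P,\\\Theta&\text{elsewhere},\end{cases}
\]
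\[
\psi_\delta=\ell\,(1-w_\delta h).
\]
Clearly $0\le\theta_\delta\le1$, $|\theta_\delta-\Theta|\le1-w_\delta$ and $|\psi_\delta|\le|\ell|$. On $\Gamma$ we have $[\theta_\delta]=w_\delta$ and $\psi_\delta=\ell$.

\begin{lemma}\label{lm:corner}
We have $\theta_\delta\in H^1(Y\setminus\overline\Gamma)$, $\psi_\delta\in H^1(Y)$, and
\begin{enumerate}[(i)]
\item $\|1-w_\delta\|_{L^2(Y)}+\|1-w_\delta\|_{L^2(\Gamma)}\le C\delta$,
\item $\displaystyle\int_Y\sigma_\delta|\nabla\theta_\delta|^2\,dy\le C\delta$,
\item $\displaystyle\int_Y\sigma_\delta^{-1}\big|\sigma_\delta\nabla\theta_\delta-\delta R\psi_\delta\big|^2\,dy\le C\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $\cO_A\cup\cO_B$ we have $w_\delta=1$, and $\nabla\theta_\delta$ and $R\psi_\delta$ are bounded independently of $\delta$. There $\nabla\theta_\delta$ vanishes outside the myelin, while $R\psi_\delta$ vanishes in the myelin. So the integrands in (ii) and (iii) are $O(\delta^2)$.

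It remains to consider $\cO_P$, where we omit the indices $P$ and $\delta$ on $w,\theta,\psi$ and on the constants. The inequality $0\le1-w\le k\delta\log(\rho_0/\rho)$ gives (i). Since $\nabla w=k\delta w\nabla\log\rho$,
\begin{equation}\label{eq:gradw}
\int_{\cO_P}|\nabla w|^2\,dy\le C\delta^2\int_0^{\rho_0}\Big(\frac\rho{\rho_0}\Big)^{2k\delta}\frac{d\rho}\rho\le C\delta .
\end{equation}
As $-\ell/r=s\kappa+O(\rho)$, we have
\[
\nabla\theta=(\Theta-c)\nabla w+w\nabla\Theta,\qquad
R\psi=(1-wh)R\ell+\big(s\kappa+O(\rho)\big)\big(w\nabla^\perp h+h\nabla^\perp w\big).
\]
The term $w\nabla\Theta$ is present only in the myelin, where $\delta w|\nabla\Theta|\le C|\nabla w|$. Hence $\sigma_\delta|\nabla\theta|^2\le C|\nabla w|^2$, and \eqref{eq:gradw} gives (ii) and the regularity of $\theta$. For fixed $\delta$ we also have $w|\nabla h|\in L^2$. By dominated convergence,
\begin{equation}\label{eq:approx}
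\text{the Lipschitz functions $(w-\eta)_+h$ converge to $wh$ in $H^1(Y)$ as $\eta\downarrow0$,}
\end{equation}
and so $\psi\in H^1(Y)$.

To prove (iii), we compute both fields in the three sectors, using \eqref{eq:CR}. In $Y_i$,
\[
\sigma_i\nabla\theta=\sigma_i(1-c)k\,\delta w\nabla\log\rho,\qquad
\delta R\psi=\frac\kappa\pi\,\delta w\nabla\log\rho+O(\delta+\delta|\nabla w|).
\]
In $Y_e$,
\[
\sigma_e\nabla\theta=-\sigma_eck\,\delta w\nabla\log\rho,\qquad
\delta R\psi=-\frac\kappa{\pi-\varphi}\,\delta w\nabla\log\rho+O(\delta+\delta|\nabla w|).
\]
In $Y_m$, where $h=1$ and $\rho|\nabla w|\le k\delta$,
\[
\delta^2\nabla\theta=-\frac1\varphi\,\delta^2w\nabla\omega+O(\delta^2+\delta^2|\nabla w|),\qquad
\delta R\psi=-\kappa k\,\delta^2w\nabla\omega+O\big(\delta^2+\delta(1-w)\big).
\]
By \eqref{eq:match} the leading terms coincide in each sector. Thus
\[
\sigma_\delta^{-1/2}\big|\sigma_\delta\nabla\theta-\delta R\psi\big|\le C\big(\delta+\delta|\nabla w|+1-w\big),
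\]
and (iii) follows from (i) and \eqref{eq:gradw}.
\end{proof}

\subsection{The axial current}
Let $\beta_i=\gamma/\gamma_i$ and $\beta_e=\gamma/\gamma_e$, so that $\beta_i+\beta_e=1$. Define
\[
q=\beta_i\sigma_i\eone\ \text{ in }Y_i,\qquad q=0\ \text{ in }Y_m,\qquad q=-\beta_e\sigma_e(\eone+\nabla N)\ \text{ in }Y_e .
\]

\begin{lemma}\label{lm:S}
There is a function $S\in H^1\big((\rr/\mathbf Z)\times(0,R_0)\big)$ such that
\[
RS=q,\qquad S=\frac{\gamma r^2}{2\pi r_0^2}\ \text{ for }r\le r_0,\qquad S=0\ \text{ for }r=R_0 .
\]
\end{lemma}

\begin{proof}
By uniqueness, $N$ depends on $(y_1,r)$ only. By \eqref{eq:cell}, $\int_Yq\cdot\nabla\phi\,dy=0$ for all $\phi\in H^1(Y)$. So the planar field $rq$ is divergence free in the strip $\rr\times(0,R_0)$, and its normal component vanishes on $r=R_0$. The strip is simply connected, hence $rq=\nabla^\perp S$ for a function $S$ that is constant on $r=R_0$. Since $\beta_i\sigma_i=\gamma/(\pi r_0^2)$, we can normalize $S$ to have the required form for $r\le r_0$. The difference $S(y_1+1,r)-S(y_1,r)$ is constant and vanishes for $r<r_0$, so $S$ is periodic. Finally,
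\[
2\pi S|_{r=R_0}=2\pi\int_0^1\!\!\int_0^{R_0}\partial_rS\,dr\,dy_1=\int_Yq\cdot\eone\,dy=\beta_i\gamma_i-\beta_e\gamma_e=0 .\qedhere
\]
\end{proof}

We also need a substitute $\mu$ for the coordinate $y_1$ that is constant on each sheath. For $n\in\mathbf Z$, put $\mu=n+(y_1-n-a)/(b-a)$ on the node $a+n<y_1<b+n$, and $\mu=n+1$ on the sheath that follows this node. The function $\mu-y_1$ is periodic. It is Lipschitz on $\Gamma\cup\overline{Y_m}$, because the node and the sheath meet at the nonzero angles $\pi-\varphi_P$. A real Lipschitz function on a subset of a metric space extends to a Lipschitz function on the whole space \cite{McS}. We thus obtain a Lipschitz function $\mu(y_1,r)$ on the strip such that
\begin{equation}\label{eq:mu}
|\mu-y_1|\le C,\qquad\nabla\mu=0\ \text{ in }Y_m,\qquad\partial_{y_1}\mu=\frac1{b-a}\ \text{ on }\Gamma ,
\end{equation}
and $\nabla\mu$ is periodic.

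\section{Justification of the macroscopic model}\label{sec:limit}

From now on $\delta=\ve^2$, and the cell functions and their derivatives in $y$ are evaluated at $y=x/\ve$. For a periodic function $f$ we have
\begin{equation}\label{eq:scale}
\frac1{\ve^2}\int_{\Omega_\ve}f\Big(\frac x\ve\Big)dx=L\int_Yf\,dy,\qquad
\frac1\ve\int_{\Gamma_\ve}f\Big(\frac x\ve\Big)ds=L\int_\Gamma f\,ds,
\end{equation}
and for a function $f=f(x_1)$,
\begin{equation}\label{eq:1D}
\|f\|_\ve^2\le2\pi r_0\|f\|^2_{L^2(0,L)} .
\end{equation}
We write $R_x$ for the operator $R$ in the variables $(x_1,r)$ of $\Omega_\ve$.

\begin{lemma}\label{lm:Green}
Let $\Psi\in H^1((0,L)\times(0,\ve R_0))$ vanish for $r=0$ and $r=\ve R_0$, and have a Lipschitz trace on $r=\ve r_0$. If $R_x\Psi\in L^2(\Omega_\ve)$, then
\[
\int_{\Omega_\ve\setminus\Gamma_\ve}R_x\Psi\cdot\nabla\phi\,dx=-\frac1{\ve r_0}\int_{\Gamma_\ve}\partial_{x_1}\Psi\,[\phi]\,ds,\qquad\phi\in V_\ve .
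\]
\end{lemma}

\begin{proof}
Let $\phi$ be smooth in the closed cylinder $\{r\le\ve r_0\}$ and vanish on its bases. In each meridian half-plane, integration by parts gives
\[
\int_0^L\!\!\int_0^{\ve r_0}\big(\partial_r\Psi\,\partial_{x_1}\phi-\partial_{x_1}\Psi\,\partial_r\phi\big)\,dr\,dx_1
=-\int_0^L\big(\partial_{x_1}\Psi\,\phi\big)\big|_{r=\ve r_0}\,dx_1 .
\]
We integrate over the azimuthal angle. By density, the resulting identity holds for all $H^1$ functions in this cylinder that vanish on its bases. In the outer cylinder the same identity holds with the opposite sign. For $\phi\in V_\ve$ the two traces on $r=\ve r_0$ agree outside $\Gamma_\ve$, and adding the identities proves the lemma.
\end{proof}

\begin{lemma}\label{lm:stationary}
Let $\zeta\in C^\infty(\rr)$ with $\zeta(0)=\zeta(L)=0$, and let $Z_\ve\in V_\ve$ be the solution of
\begin{equation}\label{eq:Z}
\cA_\ve(Z_\ve,\phi)+([Z_\ve],[\phi])_\ve=(\cL\zeta+\zeta,[\phi])_\ve,\qquad\phi\in V_\ve .
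\end{equation}
Then $\|[Z_\ve]-\zeta\|_\ve\to0$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Fix $M\in C^\infty(\overline Y)$ and $\xi\in C_c^\infty(0,L)$; at the end they will approximate $N$ and $\zeta'$. The constants $C$ and the $O$-terms below may depend on $\zeta$, $M$ and $\xi$, but not on $\ve$. Let $X=\ve\mu(x/\ve)$. By \eqref{eq:mu}, $X=x_1+O(\ve)$.

\emph{Step 1. The potential.} Put
\[
U^i=\beta_i\zeta(x_1),\qquad U^e=-\beta_e\big(\zeta(x_1)+\ve\xi(x_1)M\big),\qquad
U=\theta_\delta U^i+(1-\theta_\delta)U^e .
\]
Then $U\in V_\ve$, the gradients of $U^i$ and $U^e$ are bounded uniformly in $\ve$, and $U^i-U^e=\zeta(x_1)+O(\ve)$. Since $[U]=w_\delta(U^i-U^e)$, Lemma \ref{lm:corner}(i) and \eqref{eq:scale} give
\begin{equation}\label{eq:jumpU}
\|[U]-\zeta\|_\ve\le C\ve .
\end{equation}

\emph{Step 2. The current.} Put $\Psi=\ve^2\big(\zeta'(X)S+\ve\zeta(X)\psi_\delta\big)$ and
\[
j=R_x\Psi=\zeta'(X)\,q+\ve\zeta(X)R\psi_\delta+\ve\big(\zeta''(X)S+\ve\zeta'(X)\psi_\delta\big)R\mu .
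\]
We apply Lemma \ref{lm:Green} with $w_\delta h$ replaced by $(w_\delta-\eta)_+h$ in the definition of $\psi_\delta$. This does not change $\Psi$ on $\Gamma_\ve$, where $h=0$. Letting $\eta\to0$ and using \eqref{eq:approx}, we get
\begin{equation}\label{eq:flux}
\frac1{\ve^2}\int_{\Omega_\ve\setminus\Gamma_\ve}j\cdot\nabla\phi\,dx=(f_\ve,[\phi])_\ve\quad(\phi\in V_\ve),\qquad
f_\ve=-\frac{\partial_{x_1}\Psi}{\ve^2r_0}\Big|_{\Gamma_\ve}.
\end{equation}
On $\Gamma_\ve$ we have $S=\gamma/(2\pi)$, $\psi_\delta=\ell$ and $\partial_{x_1}X=1/(b-a)$. Therefore, by \eqref{eq:ell} and \eqref{eq:coef},
\begin{equation}\label{eq:feps}
f_\ve=-\frac{\gamma}{2\pi r_0(b-a)}\,\zeta''(X)+\overline\Lambda\,\zeta(X)+O(\ve)=\cL\zeta(x_1)+O(\ve).
\end{equation}

\emph{Step 3. The defect in Ohm's law.} For a vector field $p$, let
\[
\|p\|_*^2=\ve^{-2}\int_{\Omega_\ve}\sigma_\delta^{-1}|p|^2\,dx .
\]
Since $\ve=\delta/\ve$, we can write $\sigma_\delta\nabla U-j=T_1+T_2+T_3+T_4$, where
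\begin{align*}
T_1&=\ve^{-1}\zeta(X)\big(\sigma_\delta\nabla_y\theta_\delta-\delta R\psi_\delta\big),\\
T_2&=\ve^{-1}\big(U^i-U^e-\zeta(X)\big)\,\sigma_\delta\nabla_y\theta_\delta,\\
T_3&=-\ve\big(\zeta''(X)S+\ve\zeta'(X)\psi_\delta\big)R\mu,\\
T_4&=\sigma_\delta\big(\theta_\delta\nabla U^i+(1-\theta_\delta)\nabla U^e\big)-\zeta'(X)\,q .
\end{align*}
We estimate these terms with the help of \eqref{eq:scale}. Lemma \ref{lm:corner}(iii) gives $\|T_1\|_*\le C\delta/\ve=C\ve$. Since $U^i-U^e-\zeta(X)=O(\ve)$, Lemma \ref{lm:corner}(ii) gives $\|T_2\|_*\le C\delta^{1/2}=C\ve$. The field $T_3$ vanishes in the myelin by \eqref{eq:mu}, and $S/r$ and $\psi_\delta/r$ are bounded in $L^2(Y)$. Hence $\|T_3\|_*\le C\ve$. Finally, as $|\theta_\delta-\Theta|\le1-w_\delta$,
\[
T_4=\begin{cases}
O(\delta^2)&\text{in }\Omega_{m,\ve},\\
O(\ve+1-w_\delta)&\text{in }\Omega_{i,\ve},\\
\beta_e\sigma_e\big(\zeta'\nabla_yN-\xi\nabla_yM\big)+O(\ve+\ve|q|+1-w_\delta)&\text{in }\Omega_{e,\ve}.
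\end{cases}
\]
Writing $\zeta'\nabla_yN-\xi\nabla_yM=\zeta'\nabla_y(N-M)+(\zeta'-\xi)\nabla_yM$ and using Lemma \ref{lm:corner}(i), we arrive at
\begin{equation}\label{eq:defect}
\|\sigma_\delta\nabla U-j\|_*\le C\ve+C_0\,d(M,\xi),
\end{equation}
where $C_0$ does not depend on $M$, $\xi$ or $\ve$, and
\[
d(M,\xi)=\|\nabla(N-M)\|_{L^2(Y_e)}+\|\nabla M\|_{L^\infty(Y)}\|\zeta'-\xi\|_{L^2(0,L)} .
\]

\emph{Step 4. Conclusion.} Let $\phi=Z_\ve-U$. By \eqref{eq:Z} and \eqref{eq:flux},
\[
\cA_\ve(\phi,\phi)+\|[\phi]\|_\ve^2
=\big(\cL\zeta-f_\ve+\zeta-[U],[\phi]\big)_\ve+\frac1{\ve^2}\int_{\Omega_\ve\setminus\Gamma_\ve}(j-\sigma_\delta\nabla U)\cdot\nabla\phi\,dx .
\]
The last term is at most $\|j-\sigma_\delta\nabla U\|_*\,\cA_\ve(\phi,\phi)^{1/2}$. Consequently
\[
\|[\phi]\|_\ve\le\|\cL\zeta-f_\ve\|_\ve+\|\zeta-[U]\|_\ve+\|j-\sigma_\delta\nabla U\|_* ,
\]
and \eqref{eq:jumpU}, \eqref{eq:feps} and \eqref{eq:defect} yield
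\[
\limsup_{\ve\to0}\|[Z_\ve]-\zeta\|_\ve\le C_0\,d(M,\xi).
\]
Since $Y_e$ is a Lipschitz domain, smooth functions are dense in $H^1(Y_e)$. Choosing first $M$ and then $\xi$, we make $d(M,\xi)$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence and uniqueness were proved in Section \ref{sec:apriori}. Let $f=-I_{ion}(v_0,g_0)$, which is a bounded function. Let $\Pi_n$ be the orthogonal projection in $L^2(0,L)$ onto the span of the functions $\zeta_k=\sin(k\pi x_1/L)$, $1\le k\le n$. These are eigenfunctions of $\cL$, so $v_n=\Pi_nv_0=\sum_{k\le n}d_k(t)\zeta_k$ satisfies
\[
c_m\partial_tv_n+\cL v_n=\Pi_nf,\qquad d_k\in H^1(0,T),\qquad d_k(0)=0 .
\]
Let $Z_{\ve,k}$ solve \eqref{eq:Z} with $\zeta=\zeta_k$, and set
\[
z=\sum_{k\le n}d_k(t)Z_{\ve,k},\qquad p=v_n-[z].
\]
Then $\cA_\ve(z,\phi)=(\cL v_n+p,[\phi])_\ve$ for $\phi\in V_\ve$. By Lemma \ref{lm:stationary}, for fixed $n$,
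\begin{equation}\label{eq:p}
\max_{0\le t\le T}\|p\|_\ve^2+\int_0^T\|\partial_tp\|_\ve^2\,dt\to0\qquad\text{as }\ve\to0 .
\end{equation}
It follows from \eqref{eq:weak} that $e=u_\ve-z$ satisfies $[e]|_{t=0}=0$ and
\[
c_m(\partial_t[e],[\phi])_\ve+\cA_\ve(e,\phi)=\big(I_{ion}(v_0,g_0)-I_{ion}(v_\ve,g_\ve)+\mathcal R,[\phi]\big)_\ve ,
\]
where $\mathcal R=f-\Pi_nf+c_m\partial_tp-p$.

We take $\phi=e$ and drop the nonnegative term $\cA_\ve(e,e)$. We also multiply the difference of the equations for $g_\ve$ and $g_0$ by $g_\ve-g_0$. Since $v_0$ is bounded, \eqref{eq:Lip} and (H2) give
\begin{multline*}
|I_{ion}(v_\ve,g_\ve)-I_{ion}(v_0,g_0)|+|\HH(v_\ve,g_\ve)-\HH(v_0,g_0)|\\
\le C\big(|v_\ve-v_0|+|g_\ve-g_0|\big).
\end{multline*}
Moreover, $v_\ve-v_0=[e]-p-(v_0-v_n)$. Hence $E=\|[e]\|_\ve^2+\|g_\ve-g_0\|_\ve^2$ satisfies
\[
\frac{dE}{dt}\le C\big(E+\|\mathcal R\|_\ve^2+\|p\|_\ve^2+\|v_0-v_n\|_\ve^2\big),\qquad E(0)=0,
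\]
with $C$ independent of $\ve$ and $n$. Gr\"onwall's inequality, \eqref{eq:p} and \eqref{eq:1D} now give
\begin{multline*}
\limsup_{\ve\to0}\max_{0\le t\le T}\big(\|v_\ve-v_0\|_\ve^2+\|g_\ve-g_0\|_\ve^2\big)\\
\le C\int_0^T\|f-\Pi_nf\|_{L^2(0,L)}^2\,dt+C\max_{0\le t\le T}\|v_0-\Pi_nv_0\|_{L^2(0,L)}^2 .
\end{multline*}
The right-hand side tends to zero as $n\to\infty$, because $f\in L^2((0,T)\times(0,L))$ and $v_0\in C([0,T];H_0^1(0,L))$. This proves the theorem.
\end{proof}

\end{document}
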